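\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Discrete Unique Continuation on a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$ and $R\ge1$, and let $g$ be a real function on
$\{\alpha\in\mathbb Z_{\ge0}^n:\alpha_1+\cdots+\alpha_n=nR\}$ such that
\[
\sum_{i=1}^n g(\beta+e_i)=0
\]
for all $\beta\in\mathbb Z_{\ge0}^n$ with coordinate sum $nR-1$.
Li proved that if $g(R,\ldots,R)\ne0$, then $g$ has at least
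$c_nR^{\lceil n/2\rceil}$ nonzero values, and that this exponent cannot be
improved. We give a short proof of his theorem with a better constant:
\[
g(R,\ldots,R)\ne0
\quad\Longrightarrow\quad
|\supp g|\ge(1+R/2)^{\lceil n/2\rceil}.
\]
The proof compares the Taylor expansions of a polynomial at two points.
It consists of Rolle's theorem and one induction on the number of variables.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Write
\[
\Delta_N^{(n)}:=\{\alpha\in\mathbb Z_{\ge0}^n:\alpha_1+\cdots+\alpha_n=N\},
\]
and let $e_1,\ldots,e_n$ be the standard basis vectors. For integers
$n\ge2$ and $R\ge1$, consider a function $g:\Delta_{nR}^{(n)}\to\mathbb R$
with
\begin{equation}\label{eq:relation}
\sum_{i=1}^n g(\beta+e_i)=0
\qquad\text{for all }\beta\in\Delta_{nR-1}^{(n)}.
\end{equation}
Li \cite[Theorem~2.1]{Li} proved that such a function cannot be too sparse
unless it vanishes at the center:
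\[
g(R,\ldots,R)\ne0
\quad\Longrightarrow\quad
|\supp g|\ge c_nR^{\lceil n/2\rceil}.
\]
He also showed that the exponent is optimal. This note gives a much shorter
proof of that theorem, in which one may take $c_n=2^{-\lceil n/2\rceil}$.

The case $n=2$ is immediate, and the case $n=3$ goes back to the
triangular-lattice estimate of Li and Zhang \cite[Theorem~1.9]{LiZhang}.
Interest in such bounds comes from the Anderson--Bernoulli model. Unique
continuation entered the study of this model in the continuum work of
Bourgain and Kenig \cite{BourgainKenig}, and lattice substitutes for it led
to localization near the spectral edge on $\mathbb Z^2$ \cite{DingSmart} and
on $\mathbb Z^3$ \cite{LiZhang}.

Liu, Shi, and Zhang \cite{LiuShiZhang} have since made Li's method
quantitative. They count the values of $g$ above an exponentially small
threshold, and they allow errors in \eqref{eq:relation}. Our argument
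concerns supports only and does not recover their result. In related work,
Wang \cite{Wang} bounded the supports of harmonic functions on
$\mathbb Z^d$ by means of Hilbert functions, and Li, Liu, and Zhang
\cite{LiLiuZhang} proved edge localization in every dimension $d\ge2$ through
a probabilistic form of unique continuation.

We now describe the proof. Following Li, we regard the values of $g$ as the
Taylor coefficients at the origin of a polynomial $F$. The relations
\eqref{eq:relation} then say that $F$ is invariant under translation along
$\one=(1,\ldots,1)$. In particular, $F$ has the same Taylor expansion at $0$
and at $\one$.

The new step is a statement about an arbitrary polynomial $p$ in $n$
variables with $\partial_1^R\cdots\partial_n^Rp\not\equiv0$. We remove the
variables one at a time. Each variable contributes a factor $1+R/2$ to the
number of Taylor terms at one of the two points, and it costs nothing at the
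other point. Since there are $n$ variables and two points, one point
collects at least $\lceil n/2\rceil$ factors. For $p=F$ both expansions have
exactly $|\supp g|$ terms, and the bound follows.

Section~\ref{sec:main} states the results and explains which ingredients
come from earlier work. Sections~\ref{sec:normalization}--\ref{sec:proof}
contain the complete proof of the lower bound, and Section~\ref{sec:optimal}
treats optimality. No result from the references is used in the proofs.

\section{Main result and the two-point method}\label{sec:main}

\subsection{Notation and main theorem}

For $\alpha\in\mathbb Z_{\ge0}^n$, the symbols $\alpha!$, $x^\alpha$, and
$\partial^\alpha$ have their usual multi-index meanings, and $\supp g$ is the
set on which $g$ is nonzero. The vector $\one$ always has the length required
by the context. For $p\in\mathbb R[x_1,\ldots,x_n]$ and $t\in\{0,1\}$, put
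\[
\wt_t(p):=\#\{\alpha\in\mathbb Z_{\ge0}^n:(\partial^\alpha p)(t\one)\ne0\}.
\]
By Taylor's formula, $\wt_0(p)$ is the number of monomials of $p(x)$, and
$\wt_1(p)$ is the number of monomials of $p(x+\one)$. Both are positive when
$p\not\equiv0$.

\begin{theorem}[Simplex unique continuation]\label{thm:main}
Let $n\ge2$ and $R\ge1$ be integers.
\begin{enumerate}
\item[(i)] If $g:\Delta_{nR}^{(n)}\to\mathbb R$ satisfies
\eqref{eq:relation} and $g(R\one)\ne0$, then
\begin{equation}\label{eq:main}
|\supp g|\ge(1+R/2)^{\lceil n/2\rceil}.
\end{equation}
If $n=2$, then $|\supp g|=2R+1$.
\item[(ii)] Some $g$ satisfying the hypotheses of \textup{(i)} has
$|\supp g|\le(2R+1)^{\lceil n/2\rceil}$. Hence the exponent
$\lceil n/2\rceil$ is optimal.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2.1]{Li}, including its explicit bound for
$n\ge3$. Indeed, $\lceil n/2\rceil\le n-1$, so
\[
(1+R/2)^{\lceil n/2\rceil}
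\ge\frac{R^{\lceil n/2\rceil}}{2^{n-1}}
\ge\frac{R^{\lceil n/2\rceil}}
{2^{n-1}(n+1)^{\lfloor(n-2)/2\rfloor}\bigl(\lceil(n-2)/2\rceil+1\bigr)},
\]
and the last expression is Li's bound.

\subsection{Taylor supports at two points}

For a nonzero polynomial $q$ in one variable, Lemma~\ref{lem:rolle} gives
\begin{equation}\label{eq:pascal}
\wt_0(q)+\wt_1(q)\ge\deg q+2.
\end{equation}
This is Li's \emph{Pascal uncertainty principle} \cite[Lemma~4.2]{Li}. He
derives it from the Gessel--Viennot theorem on binomial determinants
\cite{GesselViennot}, and notes that it also follows from
\cite{CohenHaeuplerSchulman}. It is essentially a form of P\'olya's theorem on
two-point Birkhoff interpolation \cite{Polya}, and our proof is the classical
zero count of that theory; see \cite{LorentzJetterRiemenschneider}. Birkhoff
interpolation was applied to sparse representations of polynomials by
Garc\'ia-Marco and Koiran \cite{GarciaMarcoKoiran}.

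In $n$ variables, Proposition~\ref{prop:two-point} says that if
$\partial_1^R\cdots\partial_n^Rp\not\equiv0$, then
\begin{equation}\label{eq:floors}
\lfloor\log_s\wt_0(p)\rfloor+\lfloor\log_s\wt_1(p)\rfloor\ge n,
\qquad s=1+R/2.
\end{equation}
The integer parts matter: they produce $\lceil n/2\rceil$ rather than $n/2$
when $n$ is odd. The induction passes to a slice of $p$ with as few terms as
possible. Meshulam \cite{Meshulam} used this device to extend Tao's
uncertainty principle for $\mathbb Z/p\mathbb Z$ \cite{Tao} to all finite
abelian groups. Here we minimize only over slices that retain the derivative
hypothesis, and at each step we gain a factor on one side only.

\subsection{Comparison with the original proof}

The polynomial $F$, the idea of applying \eqref{eq:pascal} variable by
variable, and the examples in Section~\ref{sec:optimal} are all due to Li.
His induction bounds from below the total number of terms in the $2^d$
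partial translates of a polynomial in $d$ variables \cite[Lemma~5.1]{Li}.
To use that bound, he restricts $F$ to a facet, dehomogenizes, and finds a
monomial with large exponents in the result. He then compares every partial
translate with two facets, and finally sums over the layers of the simplex
\cite[Sections~6--7]{Li}.

Inequality \eqref{eq:floors} involves no partial translates and applies
directly to $F$. The facets, the comparison of translates, and the layers
therefore all disappear. Rolle's theorem replaces the lattice paths and the
rank formula of \cite[Section~4]{Li}.

\section{Factorial normalization}\label{sec:normalization}

To any function $g:\Delta_{nR}^{(n)}\to\mathbb R$ we attach, as in
\cite[Section~3]{Li}, the polynomial
\begin{equation}\label{eq:F}
F(x)=\sum_{\alpha\in\Delta_{nR}^{(n)}}g(\alpha)\frac{x^\alpha}{\alpha!}.
\end{equation}
Every homogeneous polynomial of degree $nR$ arises in this way. Clearly
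\begin{equation}\label{eq:dictionary}
\wt_0(F)=|\supp g|,
\qquad
\partial_1^R\cdots\partial_n^RF\equiv g(R\one).
\end{equation}

\begin{lemma}\label{lem:invariance}
The relations \eqref{eq:relation} hold if and only if
$F(x+\lambda\one)=F(x)$ for all $x\in\mathbb R^n$ and $\lambda\in\mathbb R$.
\end{lemma}

\begin{proof}
Both conditions express the vanishing of the polynomial
\[
\frac{d}{d\lambda}F(x+\lambda\one)\Big|_{\lambda=0}
=\sum_{i=1}^n\partial_iF(x)
=\sum_{\beta\in\Delta_{nR-1}^{(n)}}
\Bigl(\sum_{i=1}^n g(\beta+e_i)\Bigr)\frac{x^\beta}{\beta!}.
\qedhere
\]
\end{proof}

\section{The one-variable inequality}\label{sec:rolle}

\begin{lemma}\label{lem:rolle}
If $q\in\mathbb R[y]$ is nonzero and has degree $L$, then
$\wt_0(q)+\wt_1(q)\ge L+2$.
\end{lemma}

\begin{proof}
For $0\le j\le L$, let $m_j$ be the number of distinct zeros of $q^{(j)}$ in
$[0,1]$, and let $b_j$ be the number of these that are endpoints. Then
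$b_0\le m_0$ and $m_L=0$. For $1\le j\le L$, Rolle's theorem gives $q^{(j)}$
at least $m_{j-1}-1$ zeros in $(0,1)$, so
\[
b_j\le m_j-m_{j-1}+1.
\]
Summing, we get $b_0+\cdots+b_L\le m_L+L=L$. Thus at most $L$ of the $2L+2$
numbers $q^{(j)}(0)$, $q^{(j)}(1)$ with $0\le j\le L$ are zero.
\end{proof}

\section{The two-point uncertainty principle}\label{sec:two-point}

\begin{proposition}\label{prop:two-point}
Let $n,R\ge1$ be integers, and put $s=1+R/2$. If
$p\in\mathbb R[x_1,\ldots,x_n]$ satisfies
$\partial_1^R\cdots\partial_n^Rp\not\equiv0$, then there are integers
$k_0,k_1\ge0$ such that
\[
k_0+k_1=n,
\qquad
\wt_0(p)\ge s^{k_0},
\qquad
\wt_1(p)\ge s^{k_1}.
\]
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=1$, then $\deg p\ge R$. By
Lemma~\ref{lem:rolle}, one of the two weights is at least $s$, and the other
is at least $1$.

Let $n\ge2$. Write $x=(x',y)$ and $D=\partial_1^R\cdots\partial_{n-1}^R$.
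Since $\partial_y^RDp\not\equiv0$, there is a point $c\in\mathbb R^{n-1}$ for
which $q(y):=(Dp)(c,y)$ has degree at least $R$. By Lemma~\ref{lem:rolle},
we can fix $t\in\{0,1\}$ such that the set
$J:=\{j\ge0:q^{(j)}(t)\ne0\}$ has at least $s$ elements. Define the slices
\[
p_j(x'):=(\partial_y^jp)(x',t),\qquad j\ge0.
\]
For $j\in J$ we have $(Dp_j)(c)=q^{(j)}(t)\ne0$, so $p_j$ satisfies the
hypothesis of the proposition in $n-1$ variables. Choose $\ell\in J$ with
$\wt_t(p_\ell)$ minimal. We claim that
\begin{equation}\label{eq:step}
\wt_t(p)\ge s\,\wt_t(p_\ell),
\qquad
\wt_{1-t}(p)\ge\wt_{1-t}(p_\ell).
\end{equation}

For the first inequality, sort the nonzero derivatives of $p$ at $t\one$ by
their order in $y$. This gives
\[
\wt_t(p)=\sum_{j\ge0}\wt_t(p_j)\ge|J|\,\wt_t(p_\ell).
\]
For the second, put $u=1-t$ and let $\beta$ be a multi-index with
$(\partial^\beta p_\ell)(u\one)\ne0$. The polynomial
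$y\mapsto(\partial_{x'}^\beta p)(u\one,y)$ is not identically zero, because
its $\ell$th derivative at $y=t$ is nonzero. Hence it also has a nonzero
derivative, of some order $j\ge0$, at $y=u$. So each $\beta$ counted by
$\wt_u(p_\ell)$ extends to a multi-index $(\beta,j)$ counted by $\wt_u(p)$.
This proves \eqref{eq:step}.

Now take the exponents $k_0,k_1$ that the induction hypothesis provides for
$p_\ell$, and increase $k_t$ by one. By \eqref{eq:step}, the new exponents
work for $p$.
\end{proof}

\begin{remark}
The polynomial $p=\prod_{i\le k}(x_i-1)^R\prod_{i>k}x_i^R$ has
$\wt_0(p)=(R+1)^k$ and $\wt_1(p)=(R+1)^{n-k}$. Thus every splitting of $n$
is needed, and $s$ cannot be replaced by a number larger than $R+1$.
\end{remark}

\section{Proof of the lower bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $F$ be given by \eqref{eq:F}. By \eqref{eq:dictionary},
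Proposition~\ref{prop:two-point} applies to $F$, and one of the resulting
integers $k_0,k_1$ is at least $\lceil n/2\rceil$. By
Lemma~\ref{lem:invariance}, $F(x+\one)=F(x)$. Therefore
\[
|\supp g|=\wt_0(F)=\wt_1(F)\ge(1+R/2)^{\lceil n/2\rceil}.
\]
If $n=2$, then \eqref{eq:relation} says that neighboring values of $g$ are
negatives of each other. All $2R+1$ values then have absolute value
$|g(R,R)|\ne0$.
\end{proof}

\section{Optimality of the exponent}\label{sec:optimal}

Up to sign and a relabeling of the variables, the following examples are
those of \cite[Proposition~8.1]{Li}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Put $m=\lfloor n/2\rfloor$ and
\[
F(x)=(x_n-x_1)^{(n-2m)R}\prod_{j=1}^m(x_{2j-1}-x_{2j})^{2R}.
\]
This polynomial is homogeneous of degree $nR$ and depends only on differences
of the variables. By Lemma~\ref{lem:invariance}, the function $g$ determined
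by \eqref{eq:F} satisfies \eqref{eq:relation}.

If $n$ is even, the first factor is $1$. If $n$ is odd, it is
$(x_n-x_1)^R$ and is the only factor containing $x_n$, so only its term
$x_n^R$ contributes to the monomial $x_1^R\cdots x_n^R$. In both cases this
monomial has coefficient $(-1)^{mR}\binom{2R}{R}^m$, and hence
$g(R\one)\ne0$. Finally, $F$ is a product of $\lceil n/2\rceil$ nonconstant
factors, each having at most $2R+1$ terms. Thus
$|\supp g|=\wt_0(F)\le(2R+1)^{\lceil n/2\rceil}$.
\end{proof}

\end{document}
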